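\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pone}{\mathbb P^1}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcD}{\mathcal D}

\begin{document}

\title[The analytic Langlands correspondence for four points]
{A short proof of the analytic Langlands correspondence for
$\pone$ with four marked points}
\author{Claude}
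\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Frenkel and Kazhdan proved that a Darboux operator $L$ with
imaginary parameters and its formal adjoint generate an essentially
self-adjoint algebra, whose spectrum is simple and consists of the
eigenvalues with real monodromy. This includes the analytic Langlands
correspondence for $SL_2$ on $\pone$ with four marked points. We give an
elementary proof of their theorem. A Fourier expansion at each singular
point shows that the minimal and maximal domains of $L$ coincide and
embed compactly into $L^2$. The analytic part of the theorem then follows
from the spectral theorem for one normal operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The analytic Langlands correspondence}

Let $X$ be a complex curve and $G$ a reductive group. The quantum Hitchin
Hamiltonians, together with their complex conjugates, act on
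half-densities on the moduli space of $G$-bundles on $X$. Developing a
proposal of Teschner, Etingof, Frenkel and Kazhdan \cite{EFK1}
conjectured that these operators have a discrete joint spectrum in $L^2$,
described by opers with real monodromy. They proved this for $G=GL_1$,
where it is a statement about Fourier series, and for $G=SL_2$ and
$X=\pone$ with four marked points. The second case rests on their main
theorem \cite[Theorem 12.1]{EFK1}, which concerns Darboux operators. The
purpose of this paper is to give a short proof of that theorem.

\subsection{Darboux operators}

Fix distinct points $e_1,e_2,e_3\in\CC$ and parameters
$a_1,a_2,a_3,a_\infty\in i\R$. Put
$$
P=(z-e_1)(z-e_2)(z-e_3),\qquad s=-1+\tfrac12(a_1+a_2+a_3+a_\infty),
$$
and, with $\pa=\pa_z$,
\begin{equation}\label{L}
L=P\Bigl(\pa^2+\sum_{j=1}^3\frac{1-a_j}{z-e_j}\,\pa\Bigr)+s(s-a_\infty)z.
\end{equation}
Up to scaling and adding a constant, these are exactly the operators of
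\cite[Theorem 12.1]{EFK1}. There they act on sections of
$O(s)\otimes\ol{O(-2-s)}$; we trivialize this bundle over $\CC$. Thus we set
$$
U=\CC\setminus\{e_1,e_2,e_3\},\qquad V=C_c^\infty(U),\qquad \mcH=L^2(\CC).
$$
Let $L^\dagger$ be the formal adjoint of $L$, that is, the complex
conjugate of its transpose $L^t$. Since $L$ is holomorphic and
$L^\dagger$ is antiholomorphic, they commute. Let
$\mcA=\CC[L,L^\dagger]$, and let $\mcA_\R\subset\mcA$ consist of the
elements that are symmetric on $V$.

\begin{definition}[\cite{EFK1}]
The {\it Schwartz space} $S(\mcA)$ consists of those $f\in\mcH$ for which
all the functionals $v\mapsto(Av,f)$ on $V$, $A\in\mcA$, are bounded in
the norm of $\mcH$. Equivalently, every $Af$, computed as a distribution
on $U$, lies in $\mcH$. The algebra $\mcA_\R$ is called {\it essentially
self-adjoint on $V$} if each of its elements is essentially self-adjoint
on $S(\mcA)$.
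\end{definition}

Let $g=\prod_j(z-e_j)^{a_j/2}$ and $\wt L=g^{-1}Lg$. We denote by
$\rho_\Lambda$ the monodromy representation of $\pi_1(U)$ on the
holomorphic solutions of $\wt Lu=\Lambda u$. This is the monodromy of
$L-\Lambda$, normalized to have determinant $1$ (see Section
\ref{mono}). Put
$$
\Sigma=\{\Lambda\in\CC:\ \text{the image of $\rho_\Lambda$ is conjugate
to a subgroup of }SL_2(\R)\}.
$$
By a {\it joint eigenfunction} we mean a nonzero smooth single-valued
function $\psi$ on $U$ such that, for some $\Lambda,\Lambda'\in\CC$,
\begin{equation}\label{system}
L\psi=\Lambda\psi,\qquad L^\dagger\psi=\ol{\Lambda'}\psi.
\end{equation}
No growth condition is imposed.

\subsection{The main theorem}

\begin{theorem}[\cite{EFK1}]\label{main}
(i) A joint eigenfunction exists if and only if
$\Lambda'=\Lambda\in\Sigma$. It is then unique up to a scalar and belongs
to $\mcH$. The normalized joint eigenfunctions $\psi_\Lambda$,
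$\Lambda\in\Sigma$, are an orthonormal basis of $\mcH$.

(ii) The algebra $\mcA_\R$ is essentially self-adjoint on $V$. Its
spectrum consists of the characters
$L\mapsto\Lambda$, $L^\dagger\mapsto\ol\Lambda$ with $\Lambda\in\Sigma$,
and $\Sigma$ has no accumulation points in $\CC$.
\end{theorem}

\subsection{Earlier work}

Three proofs of Theorem \ref{main} are given in \cite[\S\S13--16]{EFK1}.
All of them begin by constructing a scale of Sobolev spaces adapted to
$L$ and studying its elements near the singular points. They continue
with a Green function, or with Nelson's commutativity theorem.

A simpler proof for $a_p=0$ was found by the same authors in
\cite{EFK2}; for the twisted setting see \cite{EFK3}. One constructs
commuting Hecke operators, proves that they are compact and have no
common kernel, and derives differential equations relating them to $L$.
That method also applies to more than four points, as does the separation
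of variables studied by Ambrosino and Teschner \cite{AT}. For
hypergeometric operators, Molchanov and Neretin \cite{MN} obtained
commuting self-adjoint extensions from an explicit spectral
decomposition.

\subsection{The method}

We prove that {\it the closure of $L|_V$ is already normal}. The identity
$\|Lv\|=\|L^\dagger v\|$ holds on $V$ because the two operators commute.
So it is enough to know that $V$ is dense in the maximal domain of $L$.
In a logarithmic coordinate at a singular point this becomes a question
about an operator with constant coefficients on a cylinder. One lemma
answers it and gives compactness as well. No estimate for $L^\dagger L$
or for powers of $L$ is needed, and no Hecke operators appear.

The density and compactness statements (Proposition \ref{domain}) are
instances of general results on elliptic operators of Fuchs type; see
Lesch \cite{Le} and Gil and Mendoza \cite[\S3]{GM}. Passing to a cylinder
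is the standard device of that theory. We do not use these results: our
contribution is the reduction of Theorem \ref{main} to Proposition
\ref{domain}, together with a direct proof of the latter. The relation
between single-valued eigenfunctions and invariant Hermitian forms is
taken from Beukers \cite{Be} and \cite[\S10]{EFK1}. We prove again what
we need of it.

Besides Plancherel's theorem, Rellich's compactness theorem and the
Frobenius method for ordinary differential equations, we use two textbook
facts.

\begin{enumerate}
\item {\it Interior regularity} \cite[Chapter 6]{Fo}. Let $E$ be a second
order elliptic operator with smooth coefficients on an open set $\Omega$,
and let $\Omega'\Subset\Omega$ be open. If $f,Ef\in L^2(\Omega)$, then
$\|f\|_{H^2(\Omega')}\le C(\|f\|+\|Ef\|)$. If $Ef=0$, then $f$ is smooth.

\item {\it The spectral theorem} \cite[\S\S5.6, 7.5]{We}. A closed
densely defined operator $T$ is {\it normal} if $T$ and $T^*$ have the
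same domain and $\|Tf\|=\|T^*f\|$ on it. Such an operator has the form
$\int_\CC\Lambda\,d\Pi(\Lambda)$ for a projection-valued measure $\Pi$.
\end{enumerate}

\subsection{The structure of the paper}

Section \ref{model} contains the local lemma, and Section \ref{normality}
deduces that $L$ is normal with discrete spectrum. Section \ref{mono}
describes the joint eigenfunctions. Theorem \ref{main} is proved in
Section \ref{proof} and translated into the language of opers in Section
\ref{opers}. Section \ref{remarks} contains two remarks.

\section{The model operator}\label{model}

Let $\alpha\in i\R$ and
$$
L_\alpha=w\pa_w^2+(1-\alpha)\pa_w.
$$
Let $B$ be an open disk centered at $0$. Denote by $W$ the space of
$f\in L^2(\CC)$ which vanish outside $B$ and for which $L_\alpha f$,
computed as a distribution on $\CC\setminus0$, lies in $L^2(\CC)$. We
give $W$ the norm $\|f\|+\|L_\alpha f\|$.

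\begin{lemma}\label{local}
The subspace $C_c^\infty(B\setminus0)$ is dense in $W$, and the inclusion
$W\to L^2(\CC)$ is compact.
\end{lemma}

\begin{proof}
Since $L_\alpha$ is homogeneous, we may assume that $B$ is the unit disk.
Put $w=e^{-t+i\theta}$, with $(t,\theta)\in Y=\R\times\R/2\pi\Z$. Then
$2w\pa_w=-(\pa_t+i\pa_\theta)$, so
$$
M:=4wL_\alpha=(\pa_t+i\pa_\theta)(\pa_t+i\pa_\theta+2\alpha).
$$
The area element is $e^{-2t}dt\,d\theta$, hence
\begin{equation}\label{norms}
\|f\|_{L^2(\CC)}=\|e^{-t}f\|_{L^2(Y)},\qquad
4\|L_\alpha f\|_{L^2(\CC)}=\|Mf\|_{L^2(Y)}.
\end{equation}
Let $f\in W$ and $F=Mf$. Both vanish for $t<0$. Their Fourier
coefficients in $\theta$ satisfy
$$
M_nf_n=F_n,\qquad M_n=(\pa_t-n)(\pa_t-n+2\alpha).
$$
The kernel of $M_n$ consists of the functions $e^{nt}(c_1+c_2k(t))$,
where $k(t)=\int_0^te^{-2\alpha\tau}d\tau$. As $\alpha$ is imaginary, $k$
is periodic or linear. Therefore
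\begin{equation}\label{star}
\text{if $c_1+c_2k(t)$ is square integrable on a half-line, then
$c_1=c_2=0$.}
\end{equation}
We prove both assertions separately for $f-f_0$ and for $f_0$.

\smallskip
{\it The nonzero modes.} For $n\ne0$ and $\xi\in\R$ we have
$|i\xi-n+2\alpha|\ge1$, whence
$|i\xi-n|\le(1+2|\alpha|)\,|i\xi-n+2\alpha|$. So the symbol of $M$
satisfies
$$
|(i\xi-n)(i\xi-n+2\alpha)|\ge\frac{\xi^2+n^2}{1+2|\alpha|}.
$$
Dividing the Fourier transform of $F-F_0$ by the symbol, we obtain
$u\in H^2(Y)$ with
$$
u_0=0,\qquad Mu=F-F_0,\qquad \|u\|_{H^2(Y)}\le C\|F\|_{L^2(Y)}.
$$
For $n\ne0$ we then have $f_n-u_n=e^{nt}(c_1+c_2k)$. If $n\ge1$, then on
$t>0$ the function $|c_1+c_2k|$ is bounded by $e^{-t}|f_n-u_n|$. If
$n\le-1$, then on $t<0$ it is bounded by $|u_n|$. In both cases
\eqref{star} gives $f_n=u_n$. Thus $f-f_0=u$.

In particular, $u$ vanishes for $t<0$. Translating it slightly to the
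right, truncating and mollifying, we approximate it in $H^2(Y)$ by smooth
functions with compact support in $\{t>0\}$. By \eqref{norms} they
converge in $W$ too. The map $f\mapsto u$ from $W$ to $L^2(\CC)$ is
compact: Rellich's theorem applies on $0<t<R$, while the part of $u$ in
$t>R$ has norm at most $Ce^{-R}\|F\|_{L^2(Y)}$ in $L^2(\CC)$.

\smallskip
{\it The zero mode.} Since $M_0f_0=F_0$ and $f_0$ vanishes for $t<0$,
$$
f_0(t)=(KF_0)(t):=\int_0^tk(t-\tau)F_0(\tau)\,d\tau\qquad(t>0).
$$
Here $|k(t-\tau)|\le t$, and $\int_0^\infty t^3e^{-2t}dt<\infty$. Hence
$$
K:L^2(\R_+,dt)\to L^2(\R_+,e^{-2t}dt)
$$
is a Hilbert--Schmidt operator, and the map $f\mapsto f_0$ from $W$ to
$L^2(\CC)$ is compact.

Finally, $M_0=\pa_t^2+2\alpha\pa_t$ is formally self-adjoint. So a vector
of $L^2(\R_+,dt)$ orthogonal to $M_0C_c^\infty(0,\infty)$ is annihilated
by $M_0$, and is zero by \eqref{star}. We can therefore choose
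$\phi_j\in C_c^\infty(0,\infty)$ with $M_0\phi_j\to F_0$ in
$L^2(\R_+,dt)$. Then $\phi_j=KM_0\phi_j\to f_0$ in
$L^2(\R_+,e^{-2t}dt)$. By \eqref{norms}, $\phi_j\to f_0$ in $W$.
\end{proof}

\section{Normality of Darboux operators}\label{normality}

\subsection{The local form}

Near $p=e_j$ we use the coordinate $w=z-e_j$ and write $a_p=a_j$. Near
$p=\infty$ we use $w=1/z$ and replace $f(z)$ by $|w|^{2s}f(1/w)$. This is
an isometry of $L^2(\CC)$, since $\operatorname{Re}s=-1$. In each case
$L$ takes the form
\begin{equation}\label{locform}
L=b(w)\bigl(w\pa_w^2+q(w)\pa_w+r(w)\bigr),\qquad b(0)\ne0,\quad
q(0)=1-a_p,
\end{equation}
with $b,q,r$ holomorphic near $0$. At $e_j$ this is read off from
\eqref{L}. At $\infty$, note that $L$ differs from
$z(z\pa-s)(z\pa-s+a_\infty)$ by a polynomial in $z^{-1}$ and $z\pa$, and
that our substitution takes $z\pa$ to $s-w\pa_w$.

Choose a holomorphic function $h$ near $0$ with $2wh'=q(0)-q(w)$. Then
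\begin{equation}\label{gauge}
b^{-1}e^{-h}Le^{h}=L_{a_p}+(\text{a holomorphic function}).
\end{equation}

\subsection{The maximal domain}

Let $\mcD$ be the space of $f\in\mcH$ such that $Lf$, computed as a
distribution on $U$, lies in $\mcH$. We give it the norm $\|f\|+\|Lf\|$.

\begin{proposition}\label{domain}
The subspace $V$ is dense in $\mcD$, and the inclusion $\mcD\to\mcH$ is
compact.
\end{proposition}

\begin{proof}
Choose disjoint disks $B_p$ about the four singular points, so small that
\eqref{gauge} holds near their closures. Let $\chi_p\in C_c^\infty(B_p)$
be equal to $1$ near $p$, and let $\chi=1-\sum_p\chi_p$. The commutator
of $L$ with any of these five functions is a first order operator whose
coefficients have compact support in $U$. Since $L$ is elliptic on $U$,
interior regularity shows that multiplication by each of them is bounded
on $\mcD$. So it is enough to treat the five terms of
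$f=\chi f+\sum_p\chi_pf$ separately.

The map $f\mapsto\chi f$ is bounded from $\mcD$ to the space of $H^2$
functions supported in a fixed compact subset of $U$. For this term we
use mollification and Rellich's theorem. By \eqref{gauge}, multiplication
by $e^{-h}$ identifies the space of elements of $\mcD$ vanishing outside
$B_p$ with the space $W$ for $\alpha=a_p$ and $B=B_p$, up to equivalence
of norms. So Lemma \ref{local} applies to $\chi_pf$.
\end{proof}

Let $T$ denote the operator $L$ with domain $\mcD$.

\begin{corollary}\label{normal}
The operator $T$ is normal, and $T$, $T^*$ are the closures of $L|_V$,
$L^\dagger|_V$. There is an orthonormal basis $(\psi_k)$ of $\mcH$ with
$$
T\psi_k=\Lambda_k\psi_k,\qquad T^*\psi_k=\ol{\Lambda_k}\psi_k,\qquad
|\Lambda_k|\to\infty.
$$
\end{corollary}

\begin{proof}
By the definition of $\mcD$, we have $T=(L^\dagger|_V)^*$. Hence $T$ is
closed and $T^*$ is the closure of $L^\dagger|_V$. By Proposition
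\ref{domain}, $T$ is the closure of $L|_V$. For $v\in V$,
$$
\|Lv\|^2=(L^\dagger Lv,v)=(LL^\dagger v,v)=\|L^\dagger v\|^2.
$$
So the two closures have the same domain, and $\|Tf\|=\|T^*f\|$ on it.
Thus $T$ is normal.

On the spectral subspace of $T$ corresponding to $|\Lambda|\le R$ we have
$\|Tf\|\le R\|f\|$. By Proposition \ref{domain} the unit ball of this
subspace is compact, so its dimension is finite. This holds for every
$R$, and the spectral theorem gives the required basis.
\end{proof}

\section{Joint eigenfunctions and real monodromy}\label{mono}

\subsection{Holomorphic solutions}

We can write \eqref{L} as $L=g^2\pa Pg^{-2}\pa+s(s-a_\infty)z$.
Therefore $L^t=g^{-2}Lg^2$, that is,
\begin{equation}\label{conj}
L=g\wt Lg^{-1},\qquad L^t=g^{-1}\wt Lg.
\end{equation}
In particular $\wt L^t=\wt L$, so $\wt L$ is the sum of $\pa P\pa$ and a
function. The Wronskian of two solutions of $\wt Lu=\Lambda u$ is thus a
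constant multiple of $1/P$, and $\rho_\Lambda$ takes values in
$SL_2(\CC)$.

Put $\epsilon_p=0$ for $p=e_j$ and $\epsilon_\infty=1$. By
\eqref{locform}, the exponents of $L-\Lambda$ in the coordinate $w$ are
$0,a_j$ at $e_j$ and, in the original trivialization, $-s,\,a_\infty-s$
at $\infty$. So the exponents of $\wt L-\Lambda$ at $p$ are
$\epsilon_p\pm a_p/2$. The Frobenius method gives a basis of solutions
\begin{equation}\label{frob}
\begin{aligned}
&w^{\epsilon_p+a_p/2}\phi_1,\quad w^{\epsilon_p-a_p/2}\phi_2
&&\text{if }a_p\ne0,\\
&w^{\epsilon_p}\phi_1,\quad w^{\epsilon_p}(\phi_1\log w+\phi_2)
&&\text{if }a_p=0,
\end{aligned}
\end{equation}
where the $\phi_i$ are holomorphic and nonzero at $w=0$. We see that the
local monodromy at $p$ has positive eigenvalues $e^{\pm\pi ia_p}$ and is
not the identity. Each of its eigenvectors is $w^{\epsilon_p\pm a_p/2}$
times an invertible holomorphic function.

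\begin{lemma}\label{irr}
The representation $\rho_\Lambda$ is irreducible for every $\Lambda$.
\end{lemma}

\begin{proof}
If a solution $u$ spans an invariant line, then $du/u$ is a meromorphic
form on $\pone$. Its residues in $U$ are nonnegative integers, and its
residue at a singular point $p$ has real part $\epsilon_p$. The sum of
the residues has real part at least $1$, which is impossible.
\end{proof}

\subsection{Single-valued solutions}

\begin{proposition}\label{eig}
(i) Every joint eigenfunction belongs to $\mcH$.

(ii) For $\Lambda'=\Lambda$, the space of solutions of \eqref{system} on
$U$ has dimension at most $1$, and the following conditions are
equivalent:
\begin{enumerate}
\item[(a)] this space is nonzero;
\item[(b)] $\Lambda\in\Sigma$;
\item[(c)] $\rho_\Lambda$ and $\ol{\rho_\Lambda}$ are conjugate as
homomorphisms to $PGL_2(\CC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
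On a simply connected domain in $U$, let $u_1,u_2$ and $v_1,v_2$ be bases
of holomorphic solutions of $\wt Lu=\Lambda u$ and $\wt Lv=\Lambda'v$. By
\eqref{conj}, the functions
\begin{equation}\label{product}
\psi=\frac{g}{\ol g}\,\sum_{i,j=1}^2c_{ij}\,u_i\ol{v_j},
\qquad c_{ij}\in\CC,
\end{equation}
solve \eqref{system}. They form a space of dimension $4$, since both
Wronskians are nonzero. There are no other solutions. Indeed,
\eqref{system} expresses both first derivatives of the vector
$(\psi,\pa\psi,\ol\pa\psi,\pa\ol\pa\psi)$ linearly in terms of this
vector, so its value at one point determines $\psi$. Note also that
$g/\ol g=\prod_j|z-e_j|^{a_j}$ is single-valued and has modulus $1$.

(i) Apply \eqref{product} and \eqref{frob} on a slit neighborhood of each
singular point. We get $\psi=O(\log^2|z-e_j|)$ near $e_j$ and
$\psi=O(|z|^{-2}\log^2|z|)$ near $\infty$. Hence $\psi\in\mcH$.

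(ii) Take $v_j=u_j$ and write $\rho=\rho_\Lambda$. The function
\eqref{product} has a single-valued continuation to $U$ exactly when the
matrix $c=(c_{ij})$ satisfies
\begin{equation}\label{inv}
\rho(\gamma)^t\,c\,\ol{\rho(\gamma)}=c\qquad
\text{for all }\gamma\in\pi_1(U).
\end{equation}
This says that $c$ intertwines $\ol\rho$ with the dual of $\rho$. That
dual is isomorphic to $\rho$, because $\det\rho=1$. By Lemma \ref{irr}
and Schur's lemma, the solutions $c$ form a space of dimension at most
$1$, every nonzero solution is invertible, and (a) is equivalent to
$\rho\cong\ol\rho$.

Assume (a). The space of solutions of \eqref{inv} is preserved by
$c\mapsto\ol c^{\,t}$, so we may take $c$ invertible and Hermitian. It is
indefinite, since the powers of a local monodromy matrix are unbounded.
So the image of $\rho$ is conjugate to a subgroup of $SU(1,1)$, which is
conjugate to $SL_2(\R)$. This gives (b), and (b) clearly implies (c).

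Assume (c). Then there is a matrix $J$ with
$J\ol{\rho(\gamma)}J^{-1}=\pm\rho(\gamma)$ for all $\gamma$. For the
loops around the points $e_j$ the sign is $+$, since their traces are
positive. These loops generate $\pi_1(U)$, so $\rho\cong\ol\rho$, and (a)
follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

(i) By Proposition \ref{eig}(i), a joint eigenfunction $\psi$ lies in
$\mcH$. Hence it lies in $\mcD$, and $T\psi=\Lambda\psi$. Conversely, any
$\psi\in\ker(T-\Lambda)$ is smooth on $U$ by ellipticity, and satisfies
$L^\dagger\psi=T^*\psi=\ol\Lambda\psi$ by normality. Thus
$\Lambda'=\Lambda$ for every joint eigenfunction, and the joint
eigenfunctions are precisely the eigenvectors of $T$. By Proposition
\ref{eig}(ii), $\ker(T-\Lambda)$ is a line for $\Lambda\in\Sigma$ and is
zero otherwise. So the basis of Corollary \ref{normal} is
$(\psi_\Lambda)_{\Lambda\in\Sigma}$. This proves (i), and shows that
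$\Sigma$ has no accumulation points.

(ii) We claim that
\begin{equation}\label{schwartz}
S(\mcA)=\Bigl\{\sum_{\Lambda\in\Sigma}c_\Lambda\psi_\Lambda:\
\sum_{\Lambda\in\Sigma}(1+|\Lambda|)^{2m}|c_\Lambda|^2<\infty
\ \text{ for all }m\ge0\Bigr\}.
\end{equation}
Indeed, if $f\in S(\mcA)$, then $L^mf\in\mcH$ for all $m$. Since $T$ has
the maximal domain, $f$ is in the domain of every $T^m$, and so belongs
to the right hand side. Conversely, the right hand side is preserved by
$T$ and $T^*$, which act on it as $L$ and $L^\dagger$ do on
distributions. So it is contained in $S(\mcA)$.

An element $A=Q(L,L^\dagger)$ of $\mcA$ therefore acts on
\eqref{schwartz} diagonally, with eigenvalues $Q(\Lambda,\ol\Lambda)$,
and its formal adjoint acts with the conjugate eigenvalues. If
$A\in\mcA_\R$, these eigenvalues are real. Then $A$ is symmetric on
$S(\mcA)$, and the ranges of $A\pm i$ contain all the $\psi_\Lambda$.
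Hence $A$ is essentially self-adjoint on $S(\mcA)$. The same diagonal
form identifies the spectrum of the algebra with the closed discrete set
$\Sigma$. \qed

\section{The spectrum and opers}\label{opers}

For completeness we recall, following \cite[\S\S5, 7, 9.3]{EFK1}, how one
obtains the statement announced in the introduction of \cite{EFK1}.

\begin{corollary}
Let $G=SL_2$ and $X=\pone$ with four marked points, or let $G=GL_1$ and
let $X$ have positive genus and no marked points. Then the real form of
the algebra generated by the quantum Hitchin Hamiltonians and their
conjugates is essentially self-adjoint. Its spectrum is discrete and
simple, and consists of all the opers whose monodromy representation is
isomorphic to its complex conjugate.
\end{corollary}

\begin{proof}
Let $G=SL_2$, with marked points $(e_1,e_2,e_3,\infty)=(\kappa,1,0,\infty)$.
We use the standard realization of the Hitchin system as a Gaudin system
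\cite[\S5]{Fr}. Half-forms on the moduli space are functions
$(x_2-x_3)^{-1}\phi(z)$, where $z=(x_1-x_3)/(x_2-x_3)$. The algebra of
Hamiltonians is generated by
$H_1=\Omega_{12}/(\kappa-1)+\Omega_{13}/\kappa$, where
$$
\Omega_{ij}=-(x_i-x_j)^2\pa_{x_i}\pa_{x_j}
+(x_i-x_j)(\pa_{x_i}-\pa_{x_j})+\tfrac12.
$$
The eigenvalue $\mu_1$ of $H_1$ corresponds to the oper
\begin{equation}\label{oper}
\pa^2+\sum_{j=1}^3\Bigl(\frac1{4(z-e_j)^2}-\frac{\mu_j}{z-e_j}\Bigr),
\end{equation}
where $\mu_2,\mu_3$ are determined by requiring the sum to be asymptotic
to $1/(4z^2)$ at infinity. On the function $\phi$ we find
$$
\Omega_{12}=\pa\,z(z-1)^2\pa+z-\tfrac12,\qquad
\Omega_{13}=-\pa\,z^2(z-1)\pa-z+\tfrac12.
$$
Hence $\kappa(\kappa-1)H_1+\frac12=\pa P\pa+z$, which is \eqref{L} with
all $a_p=0$. Moreover, $P^{-1/2}(L-\Lambda)P^{-1/2}$ is the operator
\eqref{oper} with $\kappa(\kappa-1)\mu_1+\frac12=\Lambda$. So the
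$PGL_2$-monodromy of the oper is the projectivization of $\rho_\Lambda$.
The assertion now follows from Theorem \ref{main} and Proposition
\ref{eig}(ii).

For $G=GL_1$ the algebra is generated by the translation-invariant vector
fields on the torus $\operatorname{Pic}^0(X)=H^1(X,\R)^*/H_1(X,\Z)$. Its
Schwartz space consists of the smooth functions, and the characters
$e^{2\pi i\gamma}$, $\gamma\in H^1(X,\Z)$, are an orthogonal eigenbasis.
Essential self-adjointness follows as in Section \ref{proof}. Write
$\gamma=\omega_\gamma+\ol{\omega_\gamma}$ with $\omega_\gamma$ a
holomorphic form. The oper attached to $e^{2\pi i\gamma}$ is
$d-2\pi i\,\omega_\gamma$. On the other hand, an oper $d-\omega$ has real
monodromy if and only if the periods of $\omega-\ol\omega$ lie in
$2\pi i\Z$, that is, if and only if $\omega=2\pi i\,\omega_\gamma$ for a
(unique) $\gamma$.
\end{proof}

\section{Remarks}\label{remarks}

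\begin{remark}
By \eqref{schwartz}, $(Av,f)=(v,A^\dagger f)$ for all $v,f\in S(\mcA)$
and $A\in\mcA$. So the Schwartz space does not change if $V$ is replaced
by an $\mcA$-invariant space between $V$ and $S(\mcA)$. In particular,
Theorem \ref{main} also holds for the space $\wt V$ of sections that are
smooth on the whole of $\pone$.
\end{remark}

\begin{remark}
It is shown in \cite[\S18]{EFK1} that $L^\dagger L$ is not essentially
self-adjoint on $\wt V$. This is consistent with Corollary \ref{normal},
since a core for $T$ need not be a core for $T^*T$. It also explains why
working with $L$ itself saves effort: the operator $L^\dagger L$ requires
boundary conditions at the singular points, whereas $L$ requires none.
\end{remark}

\end{document}
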